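\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=23mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the multivariate Erd\H{o}s--Kac law\\ for Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Erd\H{o}s--Kac theorem, the number $\omega(n)$ of distinct prime factors of a random integer $n\leq N$ is asymptotically normal, with mean and variance $\log\log N$. Yip recently proved that $\omega(\floor{\alpha_1n+\beta_1}),\dots,\omega(\floor{\alpha_kn+\beta_k})$ behave as independent copies of this normal variable whenever the slopes $\alpha_i>0$ have pairwise irrational ratios.

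We give a short elementary proof of this theorem in full generality. Dirichlet's approximation theorem makes all $k$ Beatty sequences exactly linear along almost all arithmetic progressions of a suitable difference and length. On such a progression, independence comes from the Chinese remainder theorem. The proof uses no exponential sums, smoothing or Diophantine case analysis.
\end{abstract}

\section{Introduction}

Let $\omega(n)$ count the distinct primes dividing $n$, and write $n\sim U[N]$ for a uniformly random element of $[N]=\{1,\dots,N\}$. The limiting law of $\omega(n)$ was found by Erd\H{o}s and Kac in 1940.

\begin{thm}[Erd\H{o}s and Kac~\cite{EK}] \label{EK thm}
If $n\sim U[N]$ and $N\to\infty$, then $(\omega(n)-\log\log N)/\sqrt{\log\log N}$ tends in distribution to $\mathcal{N}(0,1)$.
\end{thm}

Banks and Shparlinski~\cite{BS} obtained the same law along a Beatty sequence $\floor{\alpha n+\beta}$. Crn\v{c}evi\'c, Hern\'andez, Rizk, Sereesuchart and Tao~\cite{CHRST} then proved the joint law for the pair $\omega(n)$, $\omega(\floor{\alpha n})$ with $\alpha$ irrational. Both results are contained in the main theorem of Yip~\cite{Yip}, which is the subject of this paper.

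\begin{thm}[Yip~\cite{Yip}, Theorem 1.5] \label{main}
Fix real numbers $\alpha_1,\dots,\alpha_k>0$ and $\beta_1,\dots,\beta_k$, and suppose that $\alpha_i/\alpha_j\notin\mathbb{Q}$ for all $i\neq j$. If $n\sim U[N]$ and $N\to\infty$, then
\[
\left(\frac{\omega(\floor{\alpha_1n+\beta_1})-\log\log N}{\sqrt{\log\log N}},\dots,\frac{\omega(\floor{\alpha_kn+\beta_k})-\log\log N}{\sqrt{\log\log N}}\right)
\]
tends in distribution to the standard Gaussian $\mathcal{N}(0,I_k)$ on $\mathbb{R}^k$.
\end{thm}

Earlier joint laws include that of Tanaka~\cite{Tanaka} for fixed, pairwise coprime integer polynomials, and the general criterion of El-Baz, Loughran and Sofos~\cite{ELS}. The particular difficulty of Theorem~\ref{main} is that $1,\alpha_1,\dots,\alpha_k$ may satisfy rational linear relations, either exactly or to very high accuracy. Yip expands the mixed moments in Fourier series and controls these relations by quantitative linear algebra. That argument involves four types of prime tuples, two smoothings of the floor function, and a division into major and minor arcs.

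We instead remove the floor functions before looking at any primes, after which the relations play no part. The entire proof occupies Sections~\ref{linearising} and~\ref{linear forms}, and no result of~\cite{Yip} is assumed. We do not revisit the separate theorems of~\cite{Yip} on rates of convergence.

Several ingredients have precedents. Using Dirichlet's theorem to find progressions on which a linear phase is nearly constant is familiar from Roth~\cite{Roth}. Closest to our strategy is the recent work of Alexandru, Borgwardt, Faltin and Petritakis~\cite{ABFP} on $\omega(\floor{\alpha n^2})$. In their major arc case, they pass to integer polynomials on progressions, discard the degenerate polynomials, and extract moments from a generating function. Comparing moments with those of an independent model is Billingsley's method~\cite{Bil69}. From~\cite{Yip} we keep the simple bound (\ref{divisibility}) and two ideas: the primes dividing an integer of size $N^{O(1)}$ can be discarded, and irrationality enters through the growing denominators of approximations to $\alpha_i/\alpha_j$.

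\textbf{Organisation of the paper.} Section~\ref{outline} describes the argument and states the classical tools. Section~\ref{linearising} reduces Theorem~\ref{main} to a statement about integer linear forms, which is proved in Section~\ref{linear forms}. Section~\ref{remarks} records what the same proof gives for rational ratios.

\textbf{Notation.} Limits are taken as $N\to\infty$, and $N$ is always assumed large. Constants in $O(\cdot)$ and $\ll$ may depend on $k$, the $\alpha_i$ and the $\beta_i$, but on nothing else. The letter $p$ is reserved for primes, and $\{x\}=x-\floor{x}$. The values of $\omega$ at non-positive integers may be assigned arbitrarily, as they affect only $O(1)$ values of $n$. We put
\[
L:=\log\log N,\qquad H:=\floor{N^{1/(2k+2)}},\qquad W(m_1,\dots,m_k):=\left(\frac{\omega(m_i)-L}{\sqrt{L}}\right)_{i\in[k]},
\]
and $Z=(Z_1,\dots,Z_k)$ denotes a random vector with law $\mathcal{N}(0,I_k)$.

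\section{Outline of the proof} \label{outline}

We choose $q$ so that every $q\alpha_i$ is very close to an integer $a_i$, using the following form of the pigeonhole principle.

\begin{thm}[Dirichlet] \label{dirichlet}
For any real $\alpha_1,\dots,\alpha_k$ and any positive integer $Q$, there are integers $q\in[Q^k]$ and $a_1,\dots,a_k$ with $|q\alpha_i-a_i|\leq 1/Q$ for all $i$.
\end{thm}

For almost all starting points $n$, it turns out that
\[
\floor{\alpha_i(n+qt)+\beta_i}=a_it+\floor{\alpha_in+\beta_i}\qquad\text{for all }i\in[k],\ t\in[H],
\]
and that no two of these linear forms in $t$ are proportional. It is therefore enough to prove a joint Erd\H{o}s--Kac law for such forms. Their coefficients grow with $N$, so we cannot quote Tanaka's theorem, but a direct argument is short. Modulo any prime not dividing a certain positive integer $D\leq N^{O(1)}$, the forms have one root each, and these roots are distinct. Over a complete period, the moment generating function is then an explicit product over primes. We transfer the moments to $[H]$ and apply the method of moments (see~\cite{Bil95}, Theorems 29.4 and 30.2).

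\begin{thm}[Method of moments] \label{moments}
A sequence of random vectors in $\mathbb{R}^k$ tends in distribution to $Z$ provided that each of its mixed moments tends to the corresponding mixed moment of $Z$.
\end{thm}

The only fact needed about the distribution of primes is Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+O(1)$. A positive integer $D\leq N^{O(1)}$ has $\omega(D)\ll\log N$, so this estimate gives
\begin{equation} \label{few primes}
\sum_{p\mid D}\frac1p\leq\sum_{p\leq\log N}\frac1p+\frac{\omega(D)}{\log N}\ll\log L.
\end{equation}

\section{Linearising along progressions} \label{linearising}

Shifting $n$ by a fixed integer changes the probability of any event by $O(1/N)$, so we may assume that every $\beta_i\geq1$. Write $B_i(n):=\floor{\alpha_in+\beta_i}$. On $[N]$, the function $B_i$ takes positive integer values of size $O(N)$, each $O(1)$ times. Hence, for every positive integer $d$,
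\begin{equation} \label{divisibility}
\PP_{n\sim U[N]}\big(d\mid B_i(n)\big)\ll\frac1d.
\end{equation}

Theorem~\ref{dirichlet} with $Q=H^2$ provides integers $q\geq 1$ and $a_1,\dots,a_k$, depending on $N$, such that
\begin{equation} \label{approximation}
q\alpha_i=a_i+\delta_i,\qquad|\delta_i|\leq H^{-2},\qquad qH\leq H^{2k+1}\leq N/H.
\end{equation}
In particular $a_i/q\to\alpha_i>0$. Thus the integers $a_i$, like the integers $B_i(n)$ for $n\in[N]$, lie in $[N^2]$.

\begin{df} \label{good}
An integer $n\in[N]$ is \emph{good} if
\begin{enumerate}
\item[(a)] $B_i(n+qt)=a_it+B_i(n)$ for all $i\in[k]$ and $t\in[H]$,
\item[(b)] $a_iB_j(n)\neq a_jB_i(n)$ for all $i\neq j$,
\item[(c)] $\omega(\gcd(a_i,B_i(n)))\leq L^{1/4}$ for all $i\in[k]$.
\end{enumerate}
\end{df}

\begin{lem} \label{most good}
A random $n\sim U[N]$ is good with probability $1-o(1)$.
\end{lem}

\begin{proof}
We may treat each index $i$, or pair $i\neq j$, separately.

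(a) As $a_it$ is an integer, the error in (a) is
\[
c_t(n):=B_i(n+qt)-a_it-B_i(n)=\floor{\alpha_in+\beta_i+\delta_it}-\floor{\alpha_in+\beta_i}.
\]
This is monotone in $t$ and vanishes at $t=0$, so (a) can fail only if $c_H(n)\neq0$. The integers $c_H(n)$ are all non-negative or all non-positive, according to the sign of $\delta_i$. The number of failures is therefore at most $|\sum_{n\in[N]}c_H(n)|$. Since
\[
c_H(n)=\delta_iH+\{\alpha_in+\beta_i\}-\{\alpha_i(n+qH)+\beta_i\},
\]
the sum telescopes, leaving $qH$ fractional parts with each sign. By (\ref{approximation}), its absolute value is at most $N|\delta_i|H+qH\leq2N/H=o(N)$.

(b) Write $a_i/a_j=u/v$ in lowest terms, with $v\geq1$. These fractions converge to the irrational number $\alpha_i/\alpha_j$, so $v\to\infty$. If $a_iB_j(n)=a_jB_i(n)$, then $uB_j(n)=vB_i(n)$, and hence $v\mid B_j(n)$. By (\ref{divisibility}), this has probability $O(1/v)=o(1)$.

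(c) By (\ref{divisibility}) and (\ref{few primes}),
\[
\EE_{n\sim U[N]}\,\omega(\gcd(a_i,B_i(n)))\ll\sum_{p\mid a_i}\frac1p\ll\log L=o(L^{1/4}),
\]
and Markov's inequality finishes the proof.
\end{proof}

Lemma~\ref{most good} reduces Theorem~\ref{main} to the following statement, in which no Beatty sequence appears.

\begin{prop} \label{reduced}
For each large $N$, let $a_1,\dots,a_k,b_1,\dots,b_k\in[N^2]$ be any integers such that $a_ib_j\neq a_jb_i$ for all $i\neq j$ and $\omega(\gcd(a_i,b_i))\leq L^{1/4}$ for all $i$. If $t\sim U[H]$, then $W(a_1t+b_1,\dots,a_kt+b_k)$ tends in distribution to $Z$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{reduced}]
Fix a continuous function $F\colon\mathbb{R}^k\to[-1,1]$, and let $g(n):=F(W(B_1(n),\dots,B_k(n)))$. We must show that $\EE_{n\sim U[N]}\,g(n)\to\EE F(Z)$. For $t\in[H]$, shifting $n$ by $qt$ changes this average by at most $2qH/N\leq2/H$. Hence
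\begin{equation} \label{shift}
\EE_{n\sim U[N]}\,g(n)=\EE_{n\sim U[N]}\,\EE_{t\sim U[H]}\,g(n+qt)+o(1).
\end{equation}
For each $N$, let $n_N$ be a good $n$ maximising $|\EE_{t\sim U[H]}\,g(n+qt)-\EE F(Z)|$. By (b) and (c), Proposition~\ref{reduced} applies with $b_i=B_i(n_N)$, and by (a) it shows that this maximum tends to zero. So the inner average in (\ref{shift}) is $\EE F(Z)+o(1)$ uniformly over good $n$. The other $n$ contribute $o(1)$, by Lemma~\ref{most good}.
\end{proof}

\section{Prime factors of linear forms} \label{linear forms}

We now prove Proposition~\ref{reduced}. Throughout this section, $a_i$ and $b_i$ are as in its statement.

\subsection{Discarding primes}

\begin{df}
Let $R:=N^{1/\log L}$, and let $\mathcal{P}$ be the set of primes $p\leq R$ which do not divide
\[
D:=\prod_ia_i\prod_{i<j}|a_ib_j-a_jb_i|.
\]
For $i\in[k]$, let
\[
\omega_i(t):=\sum_{p\in\mathcal{P}}1_{p\mid a_it+b_i},\qquad X_i(t):=\frac{\omega_i(t)-L}{\sqrt{L}}.
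\]
\end{df}

For $p\in\mathcal{P}$, each form $a_it+b_i$ has exactly one root modulo $p$, because $p\nmid a_i$. These $k$ roots are distinct, because $p\nmid a_ib_j-a_jb_i$. Also $1\leq D\leq N^{2k^2}$ and $\log\log R=L-\log\log L$, so Mertens' estimate and (\ref{few primes}) give
\begin{equation} \label{mass}
\sum_{p\in\mathcal{P}}\frac1p=L+O(\log L).
\end{equation}

\begin{lem} \label{truncation}
For each $i$, we have $\EE_{t\sim U[H]}\,|\omega(a_it+b_i)-\omega_i(t)|\ll L^{1/4}$.
\end{lem}

\begin{proof}
The difference counts the prime factors $p\notin\mathcal{P}$ of $a_it+b_i$. At most $3\log L$ of them exceed $R$, since $a_it+b_i\leq N^3$. At most $L^{1/4}$ of them divide $a_i$, since these also divide $b_i$. All others satisfy $p\leq R$, $p\mid D$ and $p\nmid a_i$. A given prime of this last kind divides $a_it+b_i$ with probability at most $1/p+1/H\leq2/p$, as $R\leq H$. By (\ref{few primes}), these primes contribute $O(\log L)$ to the expectation.
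\end{proof}

\subsection{Computing the moments}

We first average over the complete period $M:=\prod_{p\in\mathcal{P}}p$.

\begin{lem} \label{period}
For fixed integers $\ell_1,\dots,\ell_k\geq0$, we have $\EE_{t\sim U[M]}\prod_iX_i(t)^{\ell_i}\to\EE\prod_iZ_i^{\ell_i}$.
\end{lem}

\begin{proof}
For complex $z_1,\dots,z_k$ with $|z_i|\leq1$, put
\[
w:=\sum_i\left(e^{z_i/\sqrt{L}}-1\right)=\frac{1}{\sqrt{L}}\sum_iz_i+\frac{1}{2L}\sum_iz_i^2+O(L^{-3/2}).
\]
By the Chinese remainder theorem, the residues of $t\sim U[M]$ modulo the primes of $\mathcal{P}$ are independent and uniform. For each such prime, the $k$ events $p\mid a_it+b_i$ are disjoint and have probability $1/p$ each. Using (\ref{mass}) and $|w|\ll L^{-1/2}$, we obtain
\begin{align*}
\EE_{t\sim U[M]}\exp\Big(\sum_iz_iX_i(t)\Big)
&=\exp\Big(-\sqrt{L}\sum_iz_i\Big)\prod_{p\in\mathcal{P}}\Big(1+\frac wp\Big)\\
&=\exp\Big(-\sqrt{L}\sum_iz_i+Lw+O(|w|\log L)\Big)\\
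&=\exp\Big(\frac12\sum_iz_i^2+o(1)\Big),
\end{align*}
uniformly for $|z_i|\leq1$. The left-hand side is an entire function of $(z_1,\dots,z_k)$, and its limit is the moment generating function of $Z$. By Cauchy's integral formula, the partial derivatives at the origin converge as well, and these are the mixed moments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduced}]
Fix integers $\ell_1,\dots,\ell_k\geq0$ with sum $\ell$. Each $X_i$ is a linear combination of the constant $1$ and the indicators $1_{p\mid a_it+b_i}$ for $p\in\mathcal{P}$. The absolute values of its coefficients sum to at most $(R+L)/\sqrt{L}\leq R$. Hence $\prod_iX_i^{\ell_i}$ is a linear combination of products of such indicators, with coefficients whose absolute values sum to at most $R^\ell$.

Each of these products is either identically zero or the indicator of one residue class modulo some $d\mid M$. Such a class has probability exactly $1/d$ under $U[M]$, and within $1/H$ of $1/d$ under $U[H]$. Since $R=N^{o(1)}$, it follows that
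\[
\Big|\EE_{t\sim U[H]}\prod_iX_i(t)^{\ell_i}-\EE_{t\sim U[M]}\prod_iX_i(t)^{\ell_i}\Big|\leq\frac{R^\ell}{H}\to0.
\]
By Lemma~\ref{period} and Theorem~\ref{moments}, the vector $(X_1(t),\dots,X_k(t))$ with $t\sim U[H]$ tends in distribution to $Z$. By Lemma~\ref{truncation}, its expected distance from $W(a_1t+b_1,\dots,a_kt+b_k)$ is $O(L^{-1/4})$, so the latter vector has the same limit.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Concluding Remarks} \label{remarks}

Irrationality was used only in part (b) of the proof of Lemma~\ref{most good}. The argument therefore also identifies exactly which families of Beatty sequences obey the joint law.

\begin{prop}
For arbitrary real $\alpha_1,\dots,\alpha_k>0$ and $\beta_1,\dots,\beta_k$, the conclusion of Theorem~\ref{main} holds if and only if, for all $i\neq j$ and all positive integers $r,s$, the set of positive integers $n$ with
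\begin{equation} \label{proportional}
s\floor{\alpha_in+\beta_i}=r\floor{\alpha_jn+\beta_j}
\end{equation}
has natural density zero.
\end{prop}

\begin{proof}
Suppose that these sets have density zero, a property unaffected by shifting $n$. We need only check that (b) holds for almost all $n$ when $\alpha_i/\alpha_j=r/s$ is rational. In that case the integer $sa_i-ra_j=r\delta_j-s\delta_i$ tends to zero, so $a_i/a_j=r/s$ for large $N$. Thus (b) fails for this pair precisely when (\ref{proportional}) holds, which has probability $o(1)$.

Conversely, (\ref{proportional}) forces $|\omega(B_i(n))-\omega(B_j(n))|\leq\omega(rs)$ for large $n$. If the joint law holds, the solutions of (\ref{proportional}) therefore have upper density at most $\PP(|Z_i-Z_j|\leq\epsilon)$ for every $\epsilon>0$. Letting $\epsilon\to0$ shows that their density is zero.
\end{proof}

\textbf{AI usage declaration.} This paper, including its proofs, was produced by an AI system.

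\end{document}
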